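\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}{0mm}{-0.5\baselineskip}{-1ex}{\bfseries}}
\makeatother

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
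\newcommand{\y}{\mathbf{y}}
\newcommand{\Nv}{\mathrm{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Cx}{\mathrm{Cx}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\md}{\mathsf{mod}}
\newcommand{\lock}[1]{.\{#1\}}
\newcommand{\ext}[2]{.(#1\,|\,#2)}
\newcommand{\modal}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Modal univalent type theory in diagrams of $\infty$-toposes]
{Models of modal univalent type theory\\ in arbitrary diagrams of $\infty$-toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that multimodal type theory with univalent universes has a model in every homotopy-coherent diagram of $\infty$-toposes and accessible left exact functors indexed by its mode theory. This answers a question of Shulman.

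We begin by adapting Voevodsky's use of universes for coherence to modal theories. Next we embed an arbitrary left exact diagram of locally cartesian closed $\infty$-categories into one presented strictly by simplicial presheaves. There we interpret the modalities by fibrant replacements, aligned across the universes by the equivalence extension property. Finally, we show that the result is sharp: there is a diagram of three $\infty$-toposes whose functors cannot be presented by dependent right adjoints.

In particular, every cohesive $\infty$-topos carries a model of univalent type theory with the modalities $\flat \dashv \sharp$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Univalent type theory serves, among other things, as a language for arguing inside an $\infty$-topos. Voevodsky's simplicial model \cite{KL} justifies this for the $\infty$-topos of spaces, and Shulman \cite{Sh19} has done the same for every Grothendieck $\infty$-topos. Whatever this language expresses, however, takes place in a single topos and is stable under pullback. That excludes the functors making up a geometric morphism, and even the operation sending a sheaf to the constant sheaf on its global sections.

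\emph{Modal} type theories add such functors as new type formers. They underlie synthetic treatments of cohesion \cite{Sh18} and of higher category theory \cite{GWB}. A general framework is the multimodal type theory of Gratzer, Kavvos, Nuyts and Birkedal \cite{GKNB}. It takes as a parameter a 2-category $\M$, the \emph{mode theory}, and provides a copy of type theory for each object, a modality for each arrow, and a transformation for each 2-cell. Its intended models are diagrams of shape $\M$.

For diagrams of ordinary toposes, under an assumption on the size of $\M$, this intention was realised by Shulman \cite{Sh23}. Among the questions closing that paper, he asks whether the intensional theory can likewise be interpreted in any diagram of $\infty$-toposes. There are three things in the way. The syntax equips every modality with a left adjoint acting on contexts, which the given functors need not have. It requires $\M$ to act strictly, on 2-cells as well as on arrows, while the given diagram is only coherent up to homotopy. And it requires the modalities to commute strictly with substitution and with the inclusions between universes.

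Our goal here is to settle this question. We prove (Theorem~\ref{thm:main}) that every coherent $\M$-shaped diagram of locally cartesian closed $\infty$-categories and left exact functors is presented by a model of multimodal type theory. No condition is placed on $\M$. Univalent universes in the diagram become strictly cumulative univalent universes in the model, closed under the modalities. Diagrams of $\infty$-toposes are a special case (Corollary~\ref{cor:topos}).

Modal types in this model obey the induction principle of \cite{GKNB}. Those arrows which have a left adjoint in $\M$ give moreover \emph{strict} modalities, also called negative modalities or dependent right adjoints, so all the modal rules of \cite{Sh23} hold. We also prove (Theorem~\ref{thm:obstruction}) that one cannot in general make every modality strict, even in a diagram of direct image functors. In this respect $\infty$-toposes differ from ordinary toposes.

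Two ideas from the simplicial model drive the construction. The first is to obtain coherence from a universe, by making each choice once, in the generic case. This lets us define a modal type by an arbitrary fibrant replacement, so that the functors presenting the modalities need not be Quillen functors. The second is Voevodsky's extension of equivalences along cofibrations, with which we make the replacements chosen in different universes agree. The main new ingredient is a strictification of the diagram itself, which becomes possible once Quillen functors are no longer required.

The result has limits. It is a soundness theorem, and we do not compare the homotopy theory of all models with that of all diagrams. Among inductive types we treat only the empty type, natural numbers and pushouts. Models are algebraic structures throughout, so no question of initiality arises.

We assume familiarity with \cite{HTT}. An $\infty$-category is a quasicategory, $\Sp$ is the $\infty$-category of spaces, and $\Nv$ is the nerve. We work in ZFC with arbitrarily large inaccessible cardinals, so any given $\infty$-category may be regarded as small by enlarging the universe.

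\paragraph{Organisation}
Section~\ref{sec:models} recalls models of modal type theory, constructs them from universes, and says what it means for one to present a diagram. Section~\ref{sec:strict} is purely homotopy-theoretic, and contains the strictification. In Section~\ref{sec:model} we build universes (Section~\ref{ssec:universes}) and replacements (Section~\ref{ssec:repl}), and assemble the model (Section~\ref{ssec:main}). Section~\ref{sec:obstruction} gives the counterexample for strict modalities. Appendix~\ref{app} lists the logical structure.

\paragraph{Related work}
The closest result is that of \cite{Sh23}, for ordinary categories. It requires the functors to preserve limits of the size of the indexing 2-category. We avoid this by using pro-objects to supply the left adjoints. On the homotopical side, \cite{AKGB} gives cubical models for presheaves on strict diagrams of ordinary categories, and \cite{Ue} describes diagrams of certain finite shapes by internal modalities in their oplax limit. Shulman has also discussed models for higher modalities in lectures. We know of no earlier treatment of arbitrary coherent diagrams.

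The case of trivial $\M$ is not new. Cherradi \cite{Ch} interprets type theory in a quasicategory by embedding it into presheaves, and elementary $\infty$-toposes are treated in \cite{IL,Ma}. Like these interpretations via presheaves, ours rests on the universes of \cite{Sh19}. Universes were used to obtain coherence for dependent right adjoints in \cite{DRA}, and the method for making universes strictly cumulative is from \cite{Sh15}. Our treatment of pushouts starts from that of \cite{LS}. The cells used in Section~\ref{sec:strict} are Thomason's Dwyer maps \cite{Th}, which play a related role in Barwick and Kan's work on relative categories \cite{BK}.

\section{Modal Models from Universes} \label{sec:models}

In this section we fix the notion of model, and reduce the construction of models to that of suitable universes. We then formulate the problem precisely.

\subsection{The modal type theory}

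Fix a small strict 2-category $\M$. Its objects are called \emph{modes}.

\begin{definition}[{\cite[Sec.~5]{GKNB}}]
A \emph{modal natural model} consists of:
\begin{enumerate}
\item a strict 2-functor $\M^{\mathrm{coop}} \to \Cat$, whose values $\Cx_m$ have terminal objects; for $\mu \colon n \to m$ we write the functor $\Cx_m \to \Cx_n$ as $\Gamma \mapsto \Gamma\lock\mu$;
\item for each $m$, a map $\Tm_m \to \Ty_m$ of presheaves of sets on $\Cx_m$, with fibres written $\Tm(\Gamma,A)$;
\item for each $\mu \colon n \to m$ and $A \in \Ty_n(\Gamma\lock\mu)$, an object $\Gamma\ext\mu A$ over $\Gamma$ representing the presheaf that sends $\delta \colon \Delta \to \Gamma$ to $\Tm(\Delta\lock\mu, A[\delta\lock\mu])$.
\end{enumerate}
We abbreviate $\Gamma\ext{1}{A}$ to $\Gamma.A$.
\end{definition}

A \emph{model of modal type theory} is a modal natural model with unit and $\Sigma$-types, modal $\Pi$-types, identity types, and modal types $\modal\mu A$, satisfying function extensionality. It may further have \emph{inductive types} and \emph{universes}. All these are spelled out in Appendix~\ref{app}.

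The \emph{category of types over $\Gamma$} has the types $A \in \Ty(\Gamma)$ as objects, and the maps $\Gamma.A \to \Gamma.B$ over $\Gamma$ as morphisms.

\subsection{Systems of universes}

\begin{definition}
A \emph{system of universes} consists of a strict 2-functor $\M \to \Cat$, written $m \mapsto \CC_m$ and $\mu \mapsto R_\mu$, together with maps $p_m \colon \tilde U_m \to U_m$ in $\CC_m$. We require each $\CC_m$ to be finitely complete and locally cartesian closed, and each $R_\mu$ to have a left adjoint.
\end{definition}

Such a system gives a modal natural model. Let $\Cx_m$ be the opposite of the category of corepresentable functors $\Gamma \colon \CC_m \to \mathrm{Set}$, and put
\[ \Gamma\lock\mu := \Gamma \circ R_\mu, \qquad \Ty_m(\Gamma) := \Gamma(U_m), \qquad \Tm_m(\Gamma) := \Gamma(\tilde U_m). \]
The functor $\Gamma \circ R_\mu$ is corepresentable because $R_\mu$ has a left adjoint, and precomposition is strictly 2-functorial. From now on we identify $\Cx_m$ with the equivalent category $\CC_m$. A type in $\Gamma\lock\mu$ is then a map $A \colon \Gamma \to R_\mu U_n$, and we take $\Gamma\ext\mu A$ to be the pullback of $R_\mu p_n$ along $A$.

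The following is the modal form of the method of \cite[Sec.~1.4]{KL}.

\begin{lemma} \label{lem:generic}
Consider one of the type or term formers of Appendix~\ref{app}, and suppose that those mentioned in its premises have been defined. Then its premises form a representable presheaf on $\CC_m$. Hence to define it, naturally in the context and subject to its equations, it suffices to do so for the universal instance of the premises.
\end{lemma}

\begin{proof}
The premises are a finite list. Each is a type, or a term of a given type, in a context $\Delta\lock\mu$, where $\Delta$ is an iterated extension of $\Gamma$ determined by the earlier ones. Suppose the earlier ones are represented by $G$, with universal extension $e \colon \Delta \to G$. Adding a type gives the presheaf represented by $\Pi_e(\Delta \times R_\mu U_n)$, and adding a term of type $A$ gives that represented by $\Pi_e(\Delta\ext\mu A)$. The last claim follows from the Yoneda lemma, since equations persist under substitution.
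\end{proof}

\subsection{Diagrams and their presentations}

\begin{definition}
A \emph{left module} $\X$ is a family of simplicial sets $\X_m$ with associative and unital maps $\Nv\M(n,m) \times \X_n \to \X_m$. A \emph{right module} has instead maps $\X_m \times \Nv\M(n,m) \to \X_n$. Maps of modules commute strictly with the actions.

A \emph{diagram} is a left module of $\infty$-categories. A diagram $\E$ is \emph{left exact} if each $\E_m$ is small, finitely complete and locally cartesian closed, and each functor $\E_\mu \colon \E_n \to \E_m$ preserves finite limits.
\end{definition}

Every functor of $(\infty,2)$-categories from $\M$ to $\infty$-categories is equivalent to a diagram in this sense \cite[A.3.3--A.3.4]{HTT}. Note that $\Fun(-,Z)$ turns left modules into right modules and conversely, and that a strict 2-functor $\M \to \Cat$ gives a diagram by taking nerves.

For a map $\mathsf p \colon \tilde{\mathsf U} \to \mathsf U$ in a finitely complete, locally cartesian closed $\infty$-category, the object $\Eq(\mathsf p)$ of equivalences between its fibres is built from finite limits and dependent products. The map $\mathsf p$ is \emph{univalent} if $\mathsf U \to \Eq(\mathsf p)$ is invertible. In an $\infty$-topos $\X$, this holds if and only if for every $X$, pulling back $\mathsf p$ gives a monomorphism from $\Map(X,\mathsf U)$ to the core of $\X_{/X}$ \cite[Sec.~3]{GK}. In particular, a univalent map in an $\infty$-topos is determined up to equivalence by the class of its pullbacks.

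\begin{definition} \label{def:tower}
Let $\E$ be a left exact diagram and $\ell$ an ordinal, possibly $0$. A \emph{tower} of length $\ell$ consists of univalent maps $\mathsf p_{m,i} \colon \tilde{\mathsf U}_{m,i} \to \mathsf U_{m,i}$ in $\E_m$, for $i < \ell$, with the following properties. Write $S_{m,i}$ for the class of pullbacks of $\mathsf p_{m,i}$, and $S_{m,\ell}$ for the class of all maps.
\begin{enumerate}
\item The classes $S_{m,i}$ increase with $i$, and $\mathsf U_{m,i} \to 1$ lies in $S_{m,i+1}$.
\item Each $S_{m,i}$ contains the equivalences, and is closed under composition, diagonals and dependent products.
\item For $\mu \colon n \to m$, the functor $\E_\mu$ carries $S_{n,i}$ into $S_{m,i}$.
\end{enumerate}

An \emph{algebra} is an object $T$ with maps $1 \to T$ and $T \to T$. We call $\E$, with its tower, \emph{inductive} if each $\E_m$ has finite colimits and an algebra $\mathsf N$ whose pullback to every slice is an initial algebra, and each $S_{m,i}$ contains $\mathsf N \to 1$ and is closed under finite colimits in slices.
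\end{definition}

\begin{definition} \label{def:presents}
A model arising from a system of universes \emph{presents} $\E$ if there are full subcategories $\CC^0_m \subseteq \CC_m$, containing $1$ and closed under the functors $R_\mu$ and all context extensions, and maps of diagrams
\[ \Nv\CC^0 \xrightarrow{\ \lambda\ } \E' \longleftarrow \E, \]
the second an equivalence at each mode, such that for all $\Gamma \in \CC^0_m$:
\begin{enumerate}
\item $\lambda$ exhibits $(\E'_m)_{/\lambda\Gamma}$ as the localisation of the category of types over $\Gamma$ at the equivalences;
\item $\lambda$ takes substitution to pullback, and takes unit, $\Sigma$-, $\Pi$- and identity types to identities, composites, dependent products and diagonals; any inductive types and universes go to their counterparts in Definition~\ref{def:tower};
\item $\lambda$ inverts each map $\md \colon \Gamma\ext\mu A \to \Gamma.\modal\mu A$.
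\end{enumerate}
\end{definition}

To read the last clause, let $A$ be a type over $X \in \CC^0_n$. Then $R_\mu A$ is a type in $(R_\mu X)\lock\mu$, and the corresponding extension of $R_\mu X$ is $R_\mu(X.A)$. So its modal type denotes the image under $\E'_\mu$ of $\lambda(X.A) \to \lambda X$. The 2-cells and all higher coherences are accounted for by $\lambda$ being a map of diagrams. We do not ask that contexts $\Gamma\lock\mu$ lie in $\CC^0$, since $\E_\mu$ may have no left adjoint.

\section{Strictifying a Diagram} \label{sec:strict}

We now embed a left exact diagram into a diagram of functor $\infty$-categories whose indexing categories are ordinary categories, acted on strictly by $\M$. The embedding must preserve dependent products, and we need to recognise its image locally.

\subsection{Covering by ordinary categories}

\begin{definition}
An inclusion $Q_0 \subseteq Q$ of finite posets is a \emph{Dwyer map} if $Q_0$ is downward closed and, for each $q \in Q$, the set $\{q_0 \in Q_0 : q_0 \le q\}$ is empty or has a greatest element. A functor between small $\infty$-categories is a \emph{Dwyer cover} if it has the right lifting property against the nerves of Dwyer maps.
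\end{definition}

Dwyer covers are surjective on objects, and are stable under pullback along left and right fibrations. Adjoining a new least element to $Q_0$ and $Q$ turns one Dwyer map into another. Hence if $\phi \colon \B \to \A$ is a Dwyer cover, then so is each $\B_{b/} \to \A_{\phi b/}$.

\begin{lemma} \label{lem:cover}
Let $\phi \colon \B \to \A$ be a Dwyer cover. Then $\phi^* \colon \Fun(\A,\Sp) \to \Fun(\B,\Sp)$ is fully faithful and preserves dependent products. Its essential image consists of the functors which invert every map that $\phi$ inverts.
\end{lemma}

\begin{proof}
Fix $a \in \A$. Put $\B_a := \B \times_\A \A_{/a}$, and let $\B^\circ_a$ be the full subcategory of objects lying over terminal objects of $\A_{/a}$. We claim:
\begin{itemize}
\item[$(*)$] for any finite poset $I$ and $u \colon \Nv I \to \B_a$, there are natural transformations $u \to w \leftarrow e$, with $e$ constant, and with $w$ and $e$ valued in $\B_a^\circ$.
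\end{itemize}
Let $Q$ be $I \times [1]$ with one further element, placed below the elements of $I \times \{1\}$. Then $Q_0 := I \times \{0\} \subseteq Q$ is a Dwyer map. Since $Q_0$ is downward closed, the composite $\Nv Q_0 \to \B_a \to \A_{/a}$ has a right Kan extension to $\Nv Q$, and this sends every element outside $Q_0$ to a terminal object. Lifting it along $\B_a \to \A_{/a}$ proves $(*)$.

By simplicial approximation, any map from a sphere to the realisation of a simplicial set is represented by a map from the nerve of a finite poset. So $(*)$ shows that the non-empty $\infty$-category $\B_a^\circ$ is weakly contractible.

The same holds for $\B_a^\circ \times_{\B_a} (\B_a)_{x/}$, for any $x \in \B_a$. Indeed, a map from $\Nv I$ into it is a map $u \colon \Nv I^\triangleleft \to \B_a$ with value $x$ at the least element $\bot$. Applying $(*)$ to $u$ gives $u \to w$, and so a zigzag $u|_I \to w|_I \leftarrow w(\bot)$ under $x$. Thus $\B_a^\circ$ is cofinal in $\B_a$, by \cite[4.1.3.1]{HTT}.

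Now suppose $G \colon \B \to \Sp$ inverts the maps that $\phi$ inverts. It then inverts all maps of $\B_a^\circ$. So for each $e \in \B_a^\circ$ the map
\[ G(e) \to \colim_{\B_a} G = (\phi_! G)(a) \]
is an equivalence. Taking $a = \phi b$ and $e = (b,1)$ shows that the unit $G \to \phi^*\phi_! G$ is invertible. Taking $G = \phi^* F$ shows that the counit $\phi_!\phi^* F \to F$ is invertible. This gives full faithfulness and the description of the image.

Lastly, take $Z \to Y \xrightarrow{f} X$ in $\Fun(\A,\Sp)$, and $x \in X(\phi b)$. Passing to fibres over $x$ gives a map $Z_x \to Y_x$ of functors on $\A_{\phi b/}$. Its space of sections is the fibre of $(\Pi_f Z)(\phi b)$ over $x$. The corresponding fibre of $(\Pi_{\phi^* f}\,\phi^* Z)(b)$ is the space of sections of its restriction to $\B_{b/}$. The two agree, since $\B_{b/} \to \A_{\phi b/}$ is a Dwyer cover.
\end{proof}

Call a simplicial set \emph{ordinary} if its map to the nerve of its homotopy category is a categorical equivalence. Equivalently, the $\infty$-category it presents has discrete mapping spaces. The next lemma is a form of the main theorem of \cite{HORR}; the case we need has a short proof.

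\begin{lemma} \label{lem:pushout}
Let $B$ be ordinary, $C$ a small category, and $Q_0 \subseteq Q$ a Dwyer map. Then the pushout $B'$ of $\iota \colon \Nv(Q_0 \times C) \to \Nv(Q \times C)$ along any map $u \colon \Nv(Q_0 \times C) \to B$ is ordinary.
\end{lemma}

\begin{proof}
Write $\iota$ as $J_0 \to J$. The pushout is a homotopy pushout, so we may assume that $B$ is an $\infty$-category, and
\[ \Fun(B',\Sp) \simeq \Fun(B,\Sp) \times_{\Fun(J_0,\Sp)} \Fun(J,\Sp). \]
We show that the corepresentable functors take discrete values.

If $j \in J$ is not in $J_0$, then $\Map_J(j,-)$ is empty on $J_0$. So $(\emptyset, \Map_J(j,-))$ is an object of the pullback, and it corepresents evaluation at $j$.

If $b \in B$, put $F := \Map_B(b,-)$. As $\iota$ is fully faithful, $(F, \iota_! u^* F)$ is an object of the pullback, and by the adjunction $\iota_! \dashv \iota^*$ it corepresents evaluation at $b$. The value of $\iota_! u^* F$ at $(q,c)$ is a colimit over $\{q_0 \in Q_0 : q_0 \le q\} \times C_{/c}$. This category is empty or has a terminal object, so the colimit is empty or is a value of $F$.
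\end{proof}

\begin{theorem} \label{thm:cover}
For every right module $\A$ of small $\infty$-categories, there is a map of right modules $\gamma \colon \D \to \A$ such that each $\D_m$ is a small ordinary $\infty$-category and each $\gamma_m$ is a Dwyer cover.
\end{theorem}

\begin{proof}
Colimits of right modules are computed at each mode. Evaluation at a mode $r$ has a left adjoint, sending $Z$ to the module $n \mapsto Z \times \Nv\M(n,r)$. Apply the small object argument to $\emptyset \to \A$, using the images under these left adjoints of the inner horn inclusions and of the nerves of Dwyer maps. In the resulting map $\gamma \colon \D \to \A$, each $\gamma_m$ is an inner fibration and a Dwyer cover.

We may suppose that the cells were attached one at a time. At mode $n$, attaching a cell is either inner anodyne, or a pushout as in Lemma~\ref{lem:pushout} with $C = \M(n,r)$. Ordinary simplicial sets are closed under filtered colimits, so by induction each $\D_n$ is ordinary.
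\end{proof}

\subsection{The embedding} \label{ssec:embedding}

Fix, until the end of Section~\ref{ssec:main}, a left exact diagram $\E$. Choose an inaccessible $\theta$ such that every $\E_m$ is $\theta$-small, and a small full subcategory $\Sp_\theta \subseteq \Sp$ representing the $\theta$-small spaces. The $\infty$-categories
\[ \A_m := \Fun^{\mathrm{lex}}(\E_m, \Sp_\theta) \]
of left exact functors form a right module under precomposition. Choose $\gamma \colon \D \to \A$ as in Theorem~\ref{thm:cover}, and define
\[ \PP_m := \Fun(\D_m,\Sp), \qquad h \colon \E_m \to \PP_m, \qquad (hG)(d) := (\gamma d)(G). \]
Then $\PP$ is a diagram of $\infty$-toposes. The functors $h$ form a map of diagrams, being the composite of evaluation $\E \to \Fun(\A,\Sp)$ with $\gamma^*$. We omit the subscript when only one mode is involved.

The opposite of $\A$ is the $\infty$-category $\Pro(\E)$ of $\theta$-small pro-objects, and we use the following facts about it \cite[Sec.~5.3.5]{HTT}. It has $\theta$-small limits, and contains $\E$ as a full subcategory closed under finite limits. Each $\xi \in \Pro(\E)$ is a $\theta$-small cofiltered limit $\lim_k G_k$ of objects of $\E$. For any such expression and any $G \in \E$, we have $\Map(\xi,G) \simeq \colim_k \Map(G_k,G)$.

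It follows that a map $\xi \to G$ can be written as a cofiltered limit of maps $G_k \to G$. For $Y \to G$ in $\E$ we then have $\xi \times_G Y = \lim_k (G_k \times_G Y)$, and so for $Z \to Y$ in $\E$,
\begin{equation} \label{eq:pro}
\Map_Y(\xi \times_G Y, Z) \simeq \colim_k \Map_Y(G_k \times_G Y, Z).
\end{equation}

Write $\y\xi \in \Fun(\A,\Sp)$ and $\y d \in \PP$ for corepresentable functors. By the Yoneda lemma $hG \simeq \gamma^*\y G$, so we may extend $h$ to pro-objects by $h\xi := \gamma^*\y\xi$.

\begin{proposition} \label{prop:h}
The functor $h \colon \E \to \PP$ is fully faithful, and preserves finite limits and dependent products. Hence it preserves univalent maps.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover} it suffices to treat $\y \colon \E \to \Fun(\A,\Sp)$, where only dependent products are in question. Given $Z \to Y \xrightarrow{f} G$ and $\xi \to G$, the right side of \eqref{eq:pro} is $\colim_k \Map_G(G_k,\Pi_f Z) \simeq \Map_G(\xi,\Pi_f Z)$. This is the required universal property, tested on $\y\xi$.
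\end{proof}

\subsection{Families}

Call a pullback-stable class of maps in $\PP$ \emph{local} if it contains every map all of whose pullbacks to corepresentables it contains. Any $X \in \PP$ is a colimit of corepresentables, and by descent $\PP_{/X}$ is the limit of the corresponding slices. It follows that the pullbacks of a univalent map form a local class.

\begin{definition}
For a pullback-stable class $S$ of maps of $\E$, let $\hat S$ be the least local class containing $h(S)$. So a map lies in $\hat S$ when each of its pullbacks to a corepresentable is a pullback of $hg$ for some $g \in S$.

When $S$ consists of all maps, we call the members of $\hat S$ \emph{families}. They span full subcategories $\Fam(X) \subseteq \PP_{/X}$.
\end{definition}

\begin{proposition} \label{prop:fam}
Let $\xi = \lim_k G_k$ be a pro-object, and let $X \to h\xi$ be either
\begin{itemize}
\item[(a)] the identity, or
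\item[(b)] the pullback of the canonical map $\y d \to h(\gamma d)$ along $h$ of a map of pro-objects $\xi \to \gamma d$.
\end{itemize}
Then applying $h$ and pulling back gives an equivalence $\colim_k \E_{/G_k} \simeq \Fam(X)$. A family over $X$ lies in $\hat S$ if and only if it comes from a map in $S$ at some stage.
\end{proposition}

\begin{proof}
The functor in question is the composite
\[ \colim_k \E_{/G_k} \longrightarrow \Pro(\E)_{/\xi} \xrightarrow{\ \y\ } \Fun(\A,\Sp)_{/\y\xi} \longrightarrow \PP_{/X}. \]
The first two factors are fully faithful, by \eqref{eq:pro} and the Yoneda lemma. Let $\B \to \D$ be the left fibration classified by $X$. The third factor is then restriction along a functor $\phi \colon \B \to \A_{\xi/}$. Up to equivalence, $\phi$ is a pullback along a left fibration of $\gamma$ in case (a), and of $\D_{d/} \to \A_{\gamma d/}$ in case (b). So Lemma~\ref{lem:cover} applies to $\phi$, and the third factor is fully faithful too.

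It remains to show that any $Z \to X$ in $\hat S$ comes from a map in $S$. Suppose $\gamma$ inverts $w \colon d_1 \to d_2$, and let $x \in X(d_1)$. The pullback of $Z$ along $x \colon \y d_1 \to X$ is a pullback of some $hg$, whose source and target invert $w$. Hence $w$ induces an equivalence between the fibres of $Z$ over $x$ and $wx$. By Lemma~\ref{lem:cover}, therefore, $Z \simeq \phi^* Z'$ for some $Z'$ over $\y\xi$.

Choose an object $(d',x)$ of $\B$ lying over an initial object of $\A_{\xi/}$. This identifies $\gamma d'$ with $\xi$, and the composite $\y d' \to X \to h\xi$ with the canonical map. By assumption $x^*Z$ is the pullback of $hg$, for some $g \colon Y \to G$ in $S$, along a map $\y d' \to hG$. The latter amounts to a map $\xi \to G$. So $Z'$ and $\y(\xi \times_G Y)$ have equivalent images in $\PP_{/\y d'}$.

They are then themselves equivalent, by the full faithfulness proved above, in case (b) for the identity of $\gamma d'$. Since $\xi \to G$ factors through some $G_k$, we conclude that $Z$ comes from the pullback of $g$ to $G_k$.
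\end{proof}

\begin{corollary} \label{cor:closure}
Suppose $\E$ is equipped with a tower of length $\ell$, and let $i \le \ell$.
\begin{enumerate}
\item For $G \in \E_m$, the functor $h$ induces an equivalence $(\E_m)_{/G} \simeq \Fam(hG)$.
\item The class $\hat S_{m,i}$ contains the equivalences, and is closed under composition, diagonals and dependent products.
\item For $\mu \colon n \to m$, the functor $\PP_\mu$ carries $\hat S_{n,i}$ into $\hat S_{m,i}$.
\item If $\E$ is inductive, then each $\Fam(X)$ has finite colimits. These are preserved by pullback, and $\hat S_{m,i}$ is closed under them. Moreover $X \times h\mathsf N$ is an initial algebra in $\Fam(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is case (a) of the proposition, with $\xi = G$.

(2) By locality it suffices to consider maps $Z \to Y \to \y d$ in $\hat S_{m,i}$. Write $Y$ as the pullback of $h(Y_0 \to G)$, with $Y_0 \to G$ in $S_{m,i}$, and write $\gamma d = \lim_k G_k$ over $G$. Then $Y$ falls under case (b), with $\xi = \lim_k (G_k \times_G Y_0)$. So $Z \to Y \to \y d$ is pulled back from the image of a pair $Z_k \to G_k \times_G Y_0 \to G_k$ of maps in $S_{m,i}$. Both $h$ and pullback preserve the operations in question.

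(3) Let $f \colon Y \to X$ lie in $\hat S_{n,i}$. A map $\y d \to \PP_\mu X$ is an element $x \in X(d\mu)$, and factors through $\PP_\mu(x) \colon \PP_\mu\,\y(d\mu) \to \PP_\mu X$. Now $x^*f$ is a pullback of some $hg$ with $g \in S_{n,i}$. As $\PP_\mu$ preserves limits, the pullback of $\PP_\mu f$ to $\y d$ is a pullback of $\PP_\mu hg = h\E_\mu g$.

(4) The slices of $\E_m$ have finite colimits and initial algebras, and pullback preserves these. Hence the filtered colimit $\Fam(\y d) \simeq \colim_k (\E_m)_{/G_k}$ has them too, and they may be computed at any stage where the data are defined. In particular they are preserved by pullback along any $\y d' \to \y d$. By descent $\Fam(X)$ is the limit of the $\Fam(\y d)$ over the elements of $X$, so it has them as well, computed componentwise. The remaining claims can be checked on components.
\end{proof}

The colimits in (4) are generally not those of $\PP_{/X}$.

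\section{The Model} \label{sec:model}

In this section we pass from $\PP$ to simplicial presheaves, construct universes of families there, and show that they give a model presenting $\E$. We fix a tower of length $\ell$ on $\E$, possibly empty.

\subsection{Universes of families} \label{ssec:universes}

Let $\mathbf D_m$ be the homotopy category of $\D_m$. Taking homotopy categories preserves finite products, so $\M$ acts strictly on the $\mathbf D_m$ from the right. Precomposition therefore gives a strict 2-functor
\[ \CC_m := \sSet^{\mathbf D_m}, \qquad (R_\mu X)(d) := X(d\mu), \]
and each $R_\mu$ has a left adjoint. A localisation functor $\Nv\,\sSet \to \Sp$ and the equivalences $\D_m \to \Nv\mathbf D_m$ together induce a map of diagrams $\lambda \colon \Nv\CC \to \PP$.

Give each $\CC_m$ the injective model structure, whose cofibrations are the monomorphisms and whose weak equivalences are objectwise. It is proper, simplicial and combinatorial, and $\lambda$ exhibits $\PP_m$ as its underlying $\infty$-category \cite[4.2.4.4]{HTT}. By right properness, $\CC_{/X}$ likewise presents $\PP_{/\lambda X}$ for every $X$.

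The word \emph{fibration} will mean injective fibration. Every fibration is an \emph{objectwise fibration}, that is, a Kan fibration at each $d$. Every objectwise fibration is \emph{sharp}, by which we mean that $\lambda$ preserves all its pullbacks. A map is \emph{$\kappa$-small} if the fibre over each simplex has fewer than $\kappa$ elements. For inaccessible $\kappa$ exceeding the size of $\mathbf D$, such maps are closed under composition and dependent products.

The functors $R_\mu$ need not preserve fibrations. They do preserve limits, monomorphisms, weak equivalences, objectwise fibrations and $\kappa$-small maps, and the next lemma will make that sufficient.

\begin{lemma} \label{lem:objectwise} \leavevmode
\begin{enumerate}
\item If $f \colon Y \to X$ is an objectwise fibration and $g \colon Z \to Y$ is a fibration, then $\Pi_f g$ is a fibration, and $\lambda(\Pi_f g) \simeq \Pi_{\lambda f}\lambda g$.
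\item A trivial cofibration between objectwise fibrations over $X$ remains a trivial cofibration after pullback along any $X' \to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f$ is sharp, $f^* \colon \CC_{/X} \to \CC_{/Y}$ preserves weak equivalences and presents $(\lambda f)^*$. It also preserves monomorphisms. So $\Pi_f$ is right Quillen, and its derived functor is right adjoint to $(\lambda f)^*$.

(2) Both pullbacks are homotopy pullbacks, and monomorphisms are stable.
\end{proof}

Fibred path objects present diagonals. So by (1), $\lambda$ takes the type-theoretic object of equivalences of a fibration $p$ to $\Eq(\lambda p)$. Thus $p$ is univalent in the sense of \cite{Sh19} exactly when $\lambda p$ is univalent.

\begin{definition}
Let $\F$ be a pullback-stable class of maps in $\CC$. A map $p \in \F$ is \emph{generic for $\F$} if, for every $Y \to X$ in $\F$ and every subobject $X_0 \subseteq X$, any cartesian square from $Y|_{X_0} \to X_0$ to $p$ extends to a cartesian square from $Y \to X$ to $p$.
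\end{definition}

Taking $X_0 = \emptyset$ shows that every member of $\F$ is then a pullback of $p$. We use the following generalisation of Voevodsky's universal Kan fibration.

\begin{theorem}[Shulman {\cite[Secs.~5, 6, 8]{Sh19}}] \label{thm:shulman}
Let $\mathbf D$ be a small category. For every sufficiently large inaccessible $\kappa$, the class of $\kappa$-small injective fibrations in $\sSet^{\mathbf D}$ has a generic member $\tilde V \to V$ which is univalent and has fibrant base.
\end{theorem}

Given cardinals $\kappa_i$ for $i \le \ell$, write $\F_{m,i}$ for the class of $\kappa_i$-small fibrations $f$ in $\CC_m$ with $\lambda f \in \hat S_{m,i}$.

\begin{proposition} \label{prop:universes}
There are increasing inaccessibles $\kappa_i$, as large as we wish, and maps $p_{m,i} \colon \tilde U_{m,i} \to U_{m,i}$, for $i \le \ell$, such that:
\begin{enumerate}
\item $p_{m,i}$ is generic for $\F_{m,i}$, and $U_{m,i}$ is fibrant;
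\item the pullbacks of $\lambda p_{m,i}$ are exactly the maps in $\hat S_{m,i}$, and for $i < \ell$ we have $\lambda p_{m,i} \simeq h\mathsf p_{m,i}$;
\item for $i < j$, $U_{m,i}$ is a $\kappa_j$-small subobject of $U_{m,j}$, over which $p_{m,j}$ restricts to $p_{m,i}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We proceed by recursion on $j$. Take $\kappa_j$ above the earlier cardinals and the sizes of all $\mathbf D_m$ and all earlier $U_{m,i}$. Take it also so large that Theorem~\ref{thm:shulman} applies at every mode, and that every map $hg$ is presented by a $\kappa_j$-small fibration. Now fix a mode, and let $\tilde V \to V$ be given by that theorem.

Consider the vertices of $V(d)$ which classify a member of $\F_j$ over $\mathbf D(d,-)$. This condition depends only on the component of the vertex, and is preserved by the maps of $\mathbf D$. So these components form a subobject $U' \subseteq V$; let $p'$ be the restricted fibration. By locality, a map into $V$ factors through $U'$ exactly when it classifies a member of $\F_j$. Hence $p'$ is generic for $\F_j$.

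Trivial cofibrations are objectwise surjective on components, so $U' \to V$ is a fibration and $U'$ is fibrant. Since $\lambda U' \to \lambda V$ is a monomorphism, $\lambda p'$ is univalent. Its pullbacks thus form a local class lying between $h(S_j)$ and $\hat S_j$, which must be $\hat S_j$. For $j < \ell$ the same argument applies to $h\mathsf p_j$, which is univalent by Proposition~\ref{prop:h}. So $\lambda p' \simeq h\mathsf p_j$.

Using genericity once for each $i < j$, choose compatible cartesian squares $p_i \to p'$. Factor the resulting map $\bigcup_{i<j} U_i \to U'$ as an inclusion followed by a trivial fibration $U_j \to U'$, and let $p_j$ be the pullback of $p'$. This gives (3) and retains (2). It retains (1) because monomorphisms lift against $U_j \to U'$.
\end{proof}

\subsection{Extending replacements} \label{ssec:repl}

The map $R_\mu p_{n,i}$ is a family, but perhaps not a fibration, so it must be replaced by one. The same device will provide finite colimits. We work at a fixed mode.

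\begin{definition}
A map $Y \to Z$ in $\PP_{/X}$ is a \emph{reflection} if $Z \in \Fam(X)$ and, for all $X' \to X$ and $W \in \Fam(X')$, the map
\[ \Map_{X'}(X' \times_X Z, W) \to \Map_{X'}(X' \times_X Y, W) \]
is an equivalence.

A \emph{replacement} of a sharp map $Y \to X$ in $\CC$ is a factorisation $Y \to T \to X$ as a monomorphism followed by a fibration, such that $\lambda Y \to \lambda T$ is a reflection.
\end{definition}

Reflections of a given $Y$ are unique up to equivalence, and replacements are stable under pullback. If $Y$ is already a family, its reflections are just the equivalences.

The next lemma is Voevodsky's construction from the proof of \cite[Thm.~3.4.1]{KL}. We recall the argument, to confirm that it applies to $\CC$.

\begin{lemma} \label{lem:eep}
Let $\iota \colon X_0 \to X$ be a monomorphism, $T' \to X$ and $T_0 \to X_0$ fibrations, and $w \colon T_0 \to \iota^* T'$ a weak equivalence over $X_0$. Put
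\[ T := T' \times_{\Pi_\iota \iota^* T'} \Pi_\iota T_0 . \]
Then $T \to X$ is a fibration, and $T \to T'$ is a weak equivalence restricting to $w$. If $T'$ and $T_0$ are $\kappa_j$-small over their bases, then so is $T$.
\end{lemma}

\begin{proof}
The claim on restriction holds because $\iota^*\Pi_\iota \cong 1$, and smallness is clear. By factoring $w$, we may treat trivial fibrations and trivial cofibrations separately. The former are preserved by $\Pi_\iota$ and by pullback.

If $w$ is a trivial cofibration, choose a strong deformation retraction $H$ of $\iota^*T'$ onto $T_0$, over $X_0$. Since $T' \to X$ is a fibration, $H$ extends to a homotopy $T' \times \Delta^1 \to T'$ over $X$ which starts at the identity and is constant on $T$. Its other end lands in $T_0$ over $X_0$, and hence factors through $T$. So $T$ is a deformation retract of $T'$ over $X$.
\end{proof}

\begin{proposition} \label{prop:extend}
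Let $Y \to X$ be sharp and $\kappa_j$-small, and suppose that $\lambda Y$ has a reflection lying in $\hat S_j$. Let $X_0 \subseteq X$. Then any replacement $Y|_{X_0} \to T_0 \to X_0$ with $T_0 \to X_0$ in $\F_j$ extends to a replacement $Y \to T \to X$ with $T \to X$ in $\F_j$.
\end{proposition}

\begin{proof}
We first construct some replacement of $Y$. The reflection is a pullback of $\lambda p_j$. As $U_j$ is fibrant, it is presented by a pullback $Z \to X$ of $p_j$, together with a map $Y \to Z$ over $X$. Let $Y \to Y^+$ be the partial map classifier in the topos $\CC_{/X}$. This is a monomorphism into an injective object, so $Y^+ \to X$ is a trivial fibration. It is $\kappa_j$-small, since an element over a simplex $\mathbf D(d,-) \times \Delta^k \to X$ is a partial section of $Y$ over that simplex. Hence $Y \to T' := Z \times_X Y^+$ is a replacement, with $T' \to X$ in $\F_j$.

By uniqueness of reflections, there is a weak equivalence $w \colon T_0 \to T'|_{X_0}$ over $X_0$ which commutes with the maps from $Y|_{X_0}$ up to fibred homotopy. Since $Y|_{X_0} \to T_0$ is a cofibration, homotopy extension lets us make it commute strictly.

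Now form $T$ as in Lemma~\ref{lem:eep}. The maps $Y \to T'$ and $Y|_{X_0} \to T_0$ induce a map $Y \to T$ extending the second. It is a monomorphism because the first is. As $T \to T'$ is a weak equivalence, it is the required replacement.
\end{proof}

The natural numbers need separate treatment, because their computation rule is recursive.

\begin{lemma} \label{lem:nat}
Suppose $\E$ is inductive. Then $h\mathsf N$ is presented by a fibrant algebra $N$ in $\CC$ with the following property. For any $\Gamma$, every map of algebras $C \to \Gamma \times N$ in $\CC_{/\Gamma}$ which is a fibration, and which presents a family, has a section that is a map of algebras.
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the free category on two arrows $a \to b$ and $b \to b$. Give $\CC^{\mathbf G}$ the model structure whose fibrations and weak equivalences are those of $\CC$ at $a$ and at $b$. It is right proper, and presents $\Fun(\Nv\mathbf G,\PP)$ \cite[4.2.4.4]{HTT}. An algebra in $\CC_{/\Gamma}$ gives an object of $\CC^{\mathbf G}$ with value $\Gamma$ at $a$.

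Choose any fibrant algebra $N'$ presenting $h\mathsf N$. Start from the object of $\CC^{\mathbf G}$ freely generated by $1$ at $a$, and attach free cells at $b$ by the small object argument, to obtain a trivial fibration $N \to N'$. The value at $a$ remains $1$. Since $\Gamma \times -$ preserves colimits and monomorphisms, $\Gamma \times N$ is cofibrant in $\CC^{\mathbf G}$.

By Corollary~\ref{cor:closure}, $\lambda C$ is an algebra in $\Fam(\lambda\Gamma)$, and $\lambda(\Gamma \times N)$ is the initial one. So the given map has a section in $\Fun(\Nv\mathbf G,\PP)$. It is a fibration onto a cofibrant object, and so has a strict section.
\end{proof}

\subsection{Interpreting modal type theory} \label{ssec:main}

We can now put the pieces together.

\begin{theorem} \label{thm:main}
Let $\M$ be any small 2-category, and $\E$ any left exact diagram on $\M$, with a tower of length $\ell \ge 0$. Then $\E$ is presented by a model of modal type theory with a strictly cumulative hierarchy of $\ell$ univalent universes, each closed under all the type formers.

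In this model, every arrow having a left adjoint in $\M$ gives a strict modality. If $\E$ is inductive, then the model has inductive types.
\end{theorem}

\begin{proof}
If $\E$ is inductive, first choose $N$ at each mode by Lemma~\ref{lem:nat}. Apply Proposition~\ref{prop:universes}, with $\kappa_0$ exceeding the sizes of these. For each $i \le \ell$ the maps $p_{m,i}$ form a system of universes. Our modal natural model is the one given by $i = \ell$, and a type has \emph{level $i$} if it factors through $U_{m,i}$.

(Type formers.) For a type former $F$ at mode $m$, let $U^F_i$ represent those of its inputs in which all types have level $i$ (Lemma~\ref{lem:generic}). These objects form a chain of subobjects of $U^F_\ell$. We define maps $U^F_j \to U_{m,j}$, with the associated constructors, by recursion on $j$, each extending its predecessors. The last one defines $F$, and the others show that it preserves levels.

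Put $X := U^F_j$ and $X_0 := \bigcup_{i<j} U^F_i$. The earlier choices give a map $X_0 \to U_{m,j}$, and hence a member $T_0 \to X_0$ of $\F_{m,j}$, equipped with constructors. Since $p_{m,j}$ is generic, we need only extend $T_0$ with its constructors to a member $T \to X$ of $\F_{m,j}$. Whenever $T$ is given by a construction commuting with pullback up to canonical isomorphism, it extends $T_0$ automatically.

(Unit, $\Sigma$, $\Id$.) Take respectively the identity, the composite of the two generic fibrations, and the fibred path object of $p_{m,j}$ with its inclusion of constant paths. These are $\kappa_j$-small fibrations, and lie in $\F_{m,j}$ by Corollary~\ref{cor:closure}(2).

($\Pi$.) For $\mu \colon n \to m$, the generic input is a pair $B \to A \xrightarrow{f} X$, where $f$ is a pullback of $R_\mu p_{n,j}$ and $B \to A$ is a pullback of $p_{m,j}$. Take $T := \Pi_f B$. The map $f$ is a $\kappa_j$-small objectwise fibration, and $\lambda f \in \hat S_{m,j}$ by Corollary~\ref{cor:closure}(3). So $T \to X$ lies in $\F_{m,j}$, by Lemma~\ref{lem:objectwise}(1) and Corollary~\ref{cor:closure}(2).

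(Modal types.) Here $X = R_\mu U_{n,j}$. The map $R_\mu p_{n,j}$ is sharp and $\kappa_j$-small, and its image under $\lambda$ lies in $\hat S_{m,j}$. Proposition~\ref{prop:extend} gives a replacement
\[ R_\mu \tilde U_{n,j} \xrightarrow{\ \md\ } T \longrightarrow R_\mu U_{n,j} \]
extending those chosen before. (Their union is a replacement over $X_0$, since being a reflection can be tested over corepresentables.) The map $\md$ is a trivial cofibration.

If $\mu$ has a left adjoint $\nu$ in $\M$, then $R_\nu \dashv R_\mu$. Since $R_\nu$ preserves trivial cofibrations, $R_\mu$ preserves fibrations. In this case we instead take $\md$ to be the identity at every level, and the modality is strict.

(Inductive types.) For the natural numbers take $N$. For the empty type take a replacement of $\emptyset \to 1$. For pushouts, let $Y \to X$ be the double mapping cylinder of the generic span $B \leftarrow A \to B'$. It is $\kappa_j$-small, and presents the pushout in $\PP_{/\lambda X}$. It is sharp, since colimits are universal in both $\CC$ and $\PP$. By Corollary~\ref{cor:closure}(4), the pushout in $\Fam(\lambda X)$ is a reflection of $\lambda Y$ lying in $\hat S_{m,j}$. So Proposition~\ref{prop:extend} again provides $T$, and the map $Y \to T$ provides the three constructors.

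(Eliminators.) These concern only the top level. By Lemma~\ref{lem:generic} it is enough to produce them for each single instance of the premises.

For modal types, the map $\Gamma\ext{\nu\mu}{A} \to \Gamma\ext{\nu}{\modal\mu A}$ is the pullback of $R_\nu(\md)$ along $A \colon \Gamma \to R_\nu R_\mu U_{n,\ell}$. Now $R_\nu(\md)$ is a trivial cofibration between objectwise fibrations over $R_\nu R_\mu U_{n,\ell}$. By Lemma~\ref{lem:objectwise}(2) its pullback is a trivial cofibration, and so lifts against every type. The same argument, applied to $R_\nu$ of the inclusion of constant paths, treats identity types.

Any type over the empty type has a section after applying $\lambda$, by initiality in $\Fam(\lambda\Gamma)$. Being a fibration, it then has a strict section. For the natural numbers, use Lemma~\ref{lem:nat}.

For pushouts, let $Y \to T$ be as above, now over $\Gamma$. For any type $W$, the restriction map $W^T \to W^Y$ is an equivalence, since $\lambda Y \to \lambda T$ is a reflection. The object $W^Y$ is the type of cocones with vertex $W$, so $T$ has the internal universal property of a pushout. Given function extensionality, checked below, this implies the dependent universal property \cite[Sec.~2.1]{Ri}: for a type $C$ over $T$, the map
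\[ e \colon \textstyle\prod_{t:T} C(t) \longrightarrow \{(c_{\mathsf{inl}}, c_{\mathsf{inr}}, c_{\mathsf{glue}})\} \]
to the type of elimination data is an equivalence. Both sides are fibrations over the type of pairs $(c_{\mathsf{inl}}, c_{\mathsf{inr}})$; for the left side, this is because $B \sqcup B' \to T$ is a monomorphism between objectwise fibrations over $\Gamma$. So $e$ has a homotopy inverse fibred over that type. This is an eliminator, whose computation rules hold strictly on points and up to a path on $\mathsf{glue}$.

(Function extensionality.) Each $\Pi_f$ commutes with fibred path objects and their inclusions of constant paths. So both the identity type of a $\Pi$-type and the type of pointwise identifications receive trivial cofibrations from that $\Pi$-type. The comparison map commutes with these, and is therefore a weak equivalence. Every weak equivalence between fibrations is a fibred homotopy equivalence, and so an equivalence in the type-theoretic sense.

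(Universes.) For $i < \ell$, the map $U_{m,i} \to 1$ is a $\kappa_{i+1}$-small fibration presenting $h\mathsf U_{m,i} \to 1$. It therefore lies in $\F_{m,i+1}$, and is a type of level $i+1$ whose terms are the types of level $i$. Since $p_{m,i}$ is univalent, the map from $U_{m,i}$ to the type of equivalences is a weak equivalence. By 2-out-of-3, so is the induced map from the path object of $U_{m,i}$, which gives the univalence axiom.

(Presentation.) Let $\E'_m \subseteq \PP_m$ be the essential image of $h$, and let $\CC^0_m$ be its preimage under $\lambda$. These form subdiagrams, and $h \colon \E \to \E'$ is an equivalence at each mode. Every projection $\Gamma\ext\mu A \to \Gamma$ presents a family, so $\CC^0$ is closed under context extension by Corollary~\ref{cor:closure}(1).

The category of types over $\Gamma$ is equivalent to a full simplicial subcategory of the fibrant objects of $\CC_{/\Gamma}$, closed under cotensors with simplices. Its localisation is therefore its homotopy coherent nerve \cite[1.3.4.7]{HA}, a full subcategory of $\PP_{/\lambda\Gamma}$. By Proposition~\ref{prop:universes} this is $\Fam(\lambda\Gamma)$, which is $\E'_{/\lambda\Gamma}$ when $\Gamma \in \CC^0$. This proves clause (1) of Definition~\ref{def:presents}. Clauses (2) and (3) hold by the constructions above and Proposition~\ref{prop:h}.
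\end{proof}

\subsection{Diagrams of \texorpdfstring{$\infty$}{infinity}-toposes}

Here ``$\infty$-topos'' and ``small'' refer to a fixed universe containing $\M$. We apply Theorem~\ref{thm:main} in a larger one.

\begin{corollary} \label{cor:topos}
Every diagram $\E$ of Grothendieck $\infty$-toposes and accessible left exact functors is presented by a model of modal type theory with inductive types, in which the right adjoints of $\M$ give strict modalities.

Moreover, given any increasing sequence $(\alpha_i)_{i<\ell}$ of sufficiently large small inaccessibles, the model may be taken to have strictly cumulative univalent universes classifying the relatively $\alpha_i$-compact maps.
\end{corollary}

\begin{proof}
We must check that these classifiers form an inductive tower. For all sufficiently large inaccessible $\alpha$, an accessible functor between presentable $\infty$-categories preserves $\alpha$-filtered colimits and $\alpha$-compact objects \cite[Sec.~5.4.2]{HTT}. Apply this to all the $\E_\mu$, and to both adjoints in a presentation of each $\E_m$ as a left exact localisation of presheaves. For large $\alpha$, the $\alpha$-compact objects of $\E_m$ are then the sheaves with $\alpha$-small values. They include $\mathsf N = \coprod_\omega 1$, and are closed under finite limits, finite colimits and dependent products. The relatively $\alpha$-compact maps inherit the corresponding closure properties.

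These maps have a univalent classifier \cite[6.1.6.8]{HTT}. Its values are spaces of $\alpha$-compact objects over a fixed one, so it is $\alpha'$-compact for every inaccessible $\alpha' > \alpha$.

Finally, let $Y \to X$ be relatively $\alpha$-compact, and take $Z \to \E_\mu X$ with $Z$ an $\alpha$-compact object. This map factors through $\E_\mu X'$ for some $X' \to X$ with $X'$ $\alpha$-compact. So the pullback of $\E_\mu Y$ to $Z$ is $Z \times_{\E_\mu X'} \E_\mu(X' \times_X Y)$, which is $\alpha$-compact.
\end{proof}

\begin{examples} \leavevmode
\begin{enumerate}
\item Every adjunction of $\infty$-categories extends to a diagram on the free adjunction \cite{RV}. So every geometric morphism of $\infty$-toposes is presented by a pair of adjoint modalities, the direct image being strict.

\item Let $\X \to \Y$ be a local geometric morphism, for instance that of a cohesive $\infty$-topos. Its direct image $\Gamma$ has fully faithful adjoints $\Delta \dashv \Gamma \dashv \nabla$. Let $\M$ have one mode, with the ordered monoid $M = \{\flat < 1 < \sharp\}$ of arrows, where $xy = x$ for $x \neq 1$. Note that $\flat \dashv \sharp$ in $\M$.

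Now $M$ acts on $\Fun(\Nv M,\X)$ by $(\mu X)_x := X_{x\mu}$. Consider the full subcategory of sequences $X_\flat \to X_1 \to X_\sharp$ in which $X_\flat$ is in the image of $\Delta$, $X_\sharp$ is in the image of $\nabla$, and $\Gamma$ inverts both maps. It is stable under the action. Evaluation at $1$ identifies it with $\X$, and identifies the actions of $\flat$ and $\sharp$ with $\Delta\Gamma$ and $\nabla\Gamma$. So $\X$ is presented by a model with modalities $\flat \dashv \sharp$, the latter strict.
\end{enumerate}
\end{examples}

\section{Strict Modalities} \label{sec:obstruction}

One might hope to improve Theorem~\ref{thm:main} by making every modality strict. In this section we show that this is impossible.

\subsection{A constraint on strict models}

Consider any model of modal type theory in which all modalities are strict, and let $\T_m$ be its category of types over $1$ at mode $m$. For $A \in \T_n$, weakened to the context $1\lock\mu$, strictness gives natural bijections
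\[ \Cx_m(\Gamma,\, 1.\modal\mu A) \cong \Cx_n(\Gamma\lock\mu,\, 1.A). \]
So the modalities are partial right adjoints to a strict action, and make $\T$ into a pseudofunctor $\M \to \Cat$. We replace it by an equivalent 2-functor.

Call a map of diagrams \emph{ample} if at each mode it is full and essentially surjective on homotopy categories. The localisation of a category of types at the equivalences has these two properties, since its homotopy category consists of functions modulo homotopy. So if the model is to present $\E$, there must at least be an ample map from $\Nv\T$ to a diagram equivalent to $\E$.

Now let $\M$ be the following finite 2-category. It has modes $0,1,2$ and non-identity arrows $\mu \colon 0 \to 1$, $\sigma \colon 1 \to 2$ and $\sigma\mu$. Its only non-identity 2-cell is an involution $t \colon \sigma \Rightarrow \sigma$. In particular, $t\mu$ is an identity.

Let $C := \Delta^1/\partial\Delta^1$. Given a diagram $\X$, an object $X \in \X_0$, and an endomorphism $f$ of $\mu X$, form the map
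\[ \omega_f \colon C \times C \xrightarrow{\ t \times f\ } \Nv\M(1,2) \times \X_1 \longrightarrow \X_2 . \]
Say that $\X$ is \emph{untwisted} if, for all $X$ and $f$, the map $\omega_f$ is equivalent in $\Fun(C \times C,\X_2)$ to $\sigma f \circ \mathrm{pr}_2$.

\begin{lemma} \label{lem:untwisted}
The nerve of a strict 2-functor $\M \to \Cat$ is untwisted. Untwistedness passes from source to target along an ample map, and from target to source along a map that is fully faithful at each mode. In particular, it is invariant under equivalence of diagrams.
\end{lemma}

\begin{proof}
A map from $C \times C$ to the nerve of a category is just a pair of commuting endomorphisms. Here these are $t_{\mu X} = 1$ and $\sigma f$, so $\omega_f = \sigma f \circ \mathrm{pr}_2$.

In general, the condition on $f$ depends only on its equivalence class in $\Fun(C,\X_1)$, that is, on its conjugacy class in the homotopy category. Given an ample map, each $X$ in the target is equivalent to the image of some $X'$. Each $f$ is then conjugate to the image of an endomorphism of $\mu X'$. This proves the second claim. The third holds because $\Fun(C \times C,-)$ preserves fully faithful functors.
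\end{proof}

\subsection{A twisted diagram of toposes}

\begin{theorem} \label{thm:obstruction}
For this $\M$, there is a diagram $\E$ of presheaf $\infty$-toposes, all of whose functors are both direct and inverse images of geometric morphisms, such that no diagram equivalent to $\E$ receives an ample map from the nerve of a strict 2-functor. Hence $\E$ is not presented by any model in which all modalities are strict.
\end{theorem}

\begin{proof}
Let $K_0 := \Delta^0$, let $K_1$ be the nerve of the group $\mathbb Z/2$, and let $K_2$ be a Kan complex of type $K(\mathbb Z/2,2)$. Note that $\Nv\M(1,2) = K_1$. The external square of the generator of $H^1(K_1;\mathbb Z/2)$ is represented by a map
\[ \Nv\M(1,2) \times K_1 \to K_1 \wedge K_1 \to K_2 . \]
This is constant on $\Nv\M(1,2) \times \{*\}$. So together with the base points, it makes $K$ into a diagram.

Take $f$ to be the non-trivial loop of $K_1$. Then $\omega_f$ represents the non-zero class in $H^2(C \times C;\mathbb Z/2)$, whereas any map factoring through $C$ represents zero. So $K$ is not untwisted.

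For an inaccessible $\theta$, put
\[ \E_m := \Fun(\Fun(K_m,\Sp_\theta),\Sp). \]
The evaluation map $K \to \E$ is a map of diagrams. At each mode it is a composite of two Yoneda embeddings, and so fully faithful. By Lemma~\ref{lem:untwisted}, $\E$ is not untwisted, and no ample map as in the statement exists.

Each functor of $\E$ is precomposition with a functor $u$ between $\infty$-categories of the form $\Fun(K_m,\Sp_\theta)$. So it preserves all limits and colimits, and is an inverse image. Since $u$ preserves finite colimits, the left adjoint $u_!$ is left exact \cite[6.1.5.2]{HTT}. So the functor is a direct image as well.
\end{proof}

\begin{remark}
For ordinary toposes, \cite{Sh23} starts from a diagram of inverse image functors and adjoins right adjoints freely to the mode theory. This yields strict modalities presenting the direct images. Theorem~\ref{thm:obstruction} shows that this step has no general analogue for $\infty$-toposes. To guarantee strictness, we must therefore assume more than the existence of adjoints; Theorem~\ref{thm:main} shows that it is enough for them to be part of the coherent diagram on $\M$.
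\end{remark}

\appendix

\section{Logical structure on modal natural models} \label{app}

We list the structure used above, following \cite{GKNB} and, for strict modalities, \cite{DRA,Sh23}. Every operation is required to be natural in $\Gamma$.

An \emph{eliminator} for a map $e \colon \Delta' \to \Delta$ is an operation assigning to each $C \in \Ty(\Delta)$ and $c \in \Tm(\Delta',C[e])$ a term $\bar c \in \Tm(\Delta,C)$ with $\bar c[e] = c$.

\paragraph{Unit and $\Sigma$-types}
A type $\mathsf 1$ with $\Gamma.\mathsf 1 \cong \Gamma$. For $A \in \Ty(\Gamma)$ and $B \in \Ty(\Gamma.A)$, a type $\Sigma(A,B)$ with $\Gamma.\Sigma(A,B) \cong \Gamma.A.B$ over $\Gamma$.

\paragraph{Modal $\Pi$-types}
For $A \in \Ty(\Gamma\lock\mu)$ and $B \in \Ty(\Gamma\ext\mu A)$, a type $\Pi^\mu(A,B) \in \Ty(\Gamma)$ with a bijection $\Tm(\Gamma,\Pi^\mu(A,B)) \cong \Tm(\Gamma\ext\mu A,B)$.

\paragraph{Identity types}
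For terms $a,b$ of $A$, a type $\Id_A(a,b)$, and a term $\mathsf{refl}(a)$ of $\Id_A(a,a)$. For each arrow $\nu$ and $A \in \Ty(\Gamma\lock\nu)$, an eliminator for the induced map
\[ \Gamma\ext\nu A \longrightarrow \Gamma\ext\nu A\ext\nu A\ext{\nu}{\Id_A}. \]
For $\nu = 1$ this is the usual rule. For general $\nu$ it is the additional principle known as crisp identity induction.

\paragraph{Modal types}
For $A \in \Ty(\Gamma\lock\mu)$, a type $\modal\mu A \in \Ty(\Gamma)$ and a function
\[ \md \colon \Tm(\Gamma\lock\mu,A) \to \Tm(\Gamma,\modal\mu A). \]
For each composable $\nu$ and $A \in \Ty(\Gamma\lock{\nu\mu})$, an eliminator for the induced map $\Gamma\ext{\nu\mu}{A} \to \Gamma\ext{\nu}{\modal\mu A}$. The modality is \emph{strict} if $\md$ is always a bijection.

\paragraph{Function extensionality}
A term witnessing that the canonical map from $\Id(f,g)$ to the type of pointwise identifications of $f$ with $g$ is an equivalence, for terms $f,g$ of any $\Pi^\mu(A,B)$.

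\paragraph{Inductive types}
At each mode, an empty type, a type of natural numbers and pushout types, with the constructors and dependent eliminators of \cite[Secs.~1.7, 1.9, 6.8]{HoTT}. The computation rules for zero, successor, $\mathsf{inl}$ and $\mathsf{inr}$ are equalities, and that for $\mathsf{glue}$ is a term of an identity type. Binary sums and Booleans are obtained as pushouts under the empty type.

\paragraph{Universes}
Increasing subpresheaves $\Ty_{m,i} \subseteq \Ty_m$ for $i \le \ell$, with $\Ty_{m,\ell} = \Ty_m$, such that every type former above takes inputs of level $i$ to a type of level $i$. For $i < \ell$, a type $\mathcal U_i$ of level $i+1$ with bijections $\Tm(\Gamma,\mathcal U_i) \cong \Ty_{m,i}(\Gamma)$, and a term witnessing the univalence axiom for $\mathcal U_i$.

\end{document}
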